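\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\IPD}{\mathsf{IPD}}
\newcommand{\GD}{\mathsf{GD}}
\newcommand{\RPD}{\mathsf{RPD}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lev}{lev}

\title{The Increasing Path Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $c:[\N]^k\to r$ be a coloring, where $k,r\geq 2$. An infinite set
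$\{x_0<x_1<\cdots\}$ is an \emph{increasing path of color $\kappa$} if
$c(x_i,\dots,x_{i+k-1})=\kappa$ for every $i$. An infinite set is
\emph{homogeneous} if all of its $k$-element subsets have the same
color. Thus every homogeneous set is an increasing path.

\begin{definition}
An \emph{increasing path decomposition} for $c$ is a partition of a
cofinite subset of $\N$ into increasing paths. It is a
\emph{homogeneous decomposition} if all of the parts are homogeneous.
\end{definition}

Rado's path decomposition theorem \cite{Rado}, $\RPD$, says that for
$k=2$ one can partition $\N$ into $r$ monochromatic paths, provided
that a path may be finite and may list its vertices in any order.
With increasing paths we must allow a finite exceptional set: consider
coloring a pair RED exactly when it contains $0$. We must also allow
infinitely many parts: cut $\N$ into longer and longer intervals and
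color a pair RED exactly when it lies inside one interval. With these
allowances a decomposition always exists.

\begin{theorem}[$\HD^k_r$ and $\IPD^k_r$]\label{HD}
Every $c:[\N]^k\to r$ has a homogeneous decomposition, and hence an
increasing path decomposition.
\end{theorem}

Alternatively, one can keep the number of parts finite and replace the
path by a richer graph $G$. A \emph{monochromatic copy} of $G$ is the
image of an injection of its vertices into $\N$ which sends all edges
to pairs of one color. A set of vertices is \emph{dominating} if every
other vertex has a neighbor in it. The infinite path, the infinitely
branching tree, and the countable random graph have no finite
dominating set.

\begin{theorem}[$\GD_r$]\label{GD}
Let $G$ be a countable graph with no finite dominating set. For every
$c:[\N]^2\to r$, some cofinite set can be partitioned into finitely
many monochromatic copies of $G$.
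\end{theorem}

Both theorems have short proofs, which appear in
Section~\ref{proofs}. Our subject is their strength, which is far
greater than that of either Rado's theorem or Ramsey's. The main
result is the following.

\begin{theorem}\label{main}
For all $k\geq3$ and $r\geq2$, each of $\IPD^k_r$ and $\HD^k_r$ is
equivalent to $\ATR$ over $\RCA$. There is a computable $2$-coloring
of triples for which every increasing path decomposition computes
every hyperarithmetic set.
\end{theorem}

For pairs we determine the cost exactly. Each additional color costs
one more Turing jump.

\begin{theorem}\label{pairs}
Let $r\geq2$. Every computable $r$-coloring of pairs has a homogeneous
decomposition computable from $\emptyset^{(r)}$. There is a computable
$r$-coloring of pairs for which every increasing path decomposition
computes $\emptyset^{(r)}$.
\end{theorem}

\begin{theorem}\label{PA}
Let $r\geq2$. Every set which is PA over $\emptyset^{(r)}$ computes a
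solution to each computable instance of $\GD_r$. There is a computable
instance, with $G$ the random graph, all of whose solutions are PA
over $\emptyset^{(r)}$.
\end{theorem}

Section~\ref{hyp} constructs the coloring of triples.
Section~\ref{sec:pairs} proves Theorems~\ref{pairs} and~\ref{PA}, and
Section~\ref{compare} compares these results with those for Ramsey's
theorem. The equivalence with $\ATR$ is completed in
Section~\ref{logic}. There we also show that the statements for pairs,
with the number of colors quantified, are equivalent to $\ACA'$. A
reader interested only in Theorem~\ref{main} needs just
Sections~\ref{fromRT}, \ref{hyp} and~\ref{logic}.

We code a decomposition by the relation of lying in the same part. A
set is \emph{PA over $B$} if it computes a member of every nonempty
$\Pi^0_1(B)$ subclass of $2^\N$. For background we refer to
Hirschfeldt \cite{Hirschfeldt} and Simpson \cite{Simpson}.

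\subsection{Decomposition theorems within computable combinatorics}

Cholak, Igusa, Patey, Soskova and Turetsky \cite{CIPST} analyzed the
effective content of $\RPD$. They proved that it is equivalent to
$\ACA$, and that the halting set is exactly the oracle needed for two
colors. They asked whether three colors can require more than one
jump, whether a PA degree over $\emptyset'$ can be required, and
whether further colors make a difference. We do not address these
questions for Rado's unordered paths. Theorems~\ref{pairs}
and~\ref{PA} show that all three phenomena occur once the paths must
increase or are replaced by the random graph, and Theorem~\ref{main}
shows how large the cost of covering the integers can become.

Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} extended $\RPD$
to unordered tight paths in hypergraphs and to powers of paths.
Corsten, DeBiasio and McKenney \cite{CDM} used ultrafilters to find a
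monochromatic copy of positive upper density of any graph as in
Theorem~\ref{GD}. That theorem is essentially their argument combined
with compactness, and Theorem~\ref{HD} follows quickly from Ramsey's
theorem. We claim no novelty for either existence statement. We know of
no earlier study of their strength.

The classical Ramsey-theoretic equivalent of $\ATR$ is the clopen
Ramsey theorem \cite[\S V.9]{Simpson}, in which the color of a set may
depend on an initial segment of unbounded length. By
Theorem~\ref{main}, triples and two colors are enough if the
homogeneous sets have to cover almost every integer.

\section{Some proofs of the decomposition theorems}\label{proofs}

\subsection{A proof from Ramsey's theorem}\label{fromRT}

\begin{lemma}\label{disjoint}
Suppose that for each $x\geq N$ the set $H_x$ is homogeneous and has
least element $x$. Then $\langle H_x\rangle_{x\geq N}$ computes a
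homogeneous decomposition.
\end{lemma}

\begin{proof}
Consider $y=N,N+1,\dots$ in turn. If $y$ has not been placed, open a
new part $\{y\}$. Then go through the parts opened so far, and to the
part with least element $x$ add the least unplaced member of $H_x$.
Every $y\geq N$ is placed, and each part is an infinite subset of some
$H_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HD}]
Call $x$ \emph{bad} if it is not the least element of a homogeneous
set. An infinite set of bad numbers would have a homogeneous subset,
whose least element is not bad. So only finitely many numbers are bad,
and Lemma~\ref{disjoint} applies.
\end{proof}

\subsection{A compactness proof for pairs}\label{compact}

Being bad is a $\Pi^1_1$ property, so the proof above gives no
arithmetic bound. For pairs there is a more effective argument. Fix
$c:[\N]^2\to r$.

\begin{definition}
A set $X$ is \emph{saturated of color $\kappa$} if for each finite
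$F\subseteq X$ there are infinitely many $y\in X$ such that
$c(x,y)=\kappa$ for all $x\in F$.
\end{definition}

Each member of a saturated set $X$ is the least element of a
homogeneous subset of $X$, which can be built greedily and uniformly
from $X\oplus c$. Every monochromatic copy of the random graph is
saturated. In the other direction we have the following standard
embedding argument; compare \cite{CDM}.

\begin{lemma}\label{embed}
If $X_1,\dots,X_m$ are saturated and $G$ has no finite dominating set,
then $\bigcup_iX_i$ has a partition into $m$ monochromatic copies of
$G$ which is computable from $c$, $G$ and the $X_i$.
\end{lemma}

\begin{proof}
We extend finite partial embeddings $\varphi_i$ of $G$ into $X_i$, in
the color of $X_i$, keeping their ranges disjoint. Two steps alternate.
First, for each $i$, send the least vertex outside $\dom\varphi_i$ to
an unused member of $X_i$ joined in the right color to the whole range
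of $\varphi_i$. Second, take the least unused $x\in\bigcup_iX_i$, say
$x\in X_i$. Some vertex of $G$ outside $\dom\varphi_i$ has no neighbor
in $\dom\varphi_i$. Send that vertex to $x$.
\end{proof}

For $y\in\N$ let $\tau_y\in r^y$ be the string $\tau_y(x)=c(x,y)$. For
a string $\alpha$ put $Y_\alpha=\{y:\alpha\subseteq\tau_y\}$. For
$f\in r^\N$ put
\[
A(f)=\{\kappa<r:(\forall\alpha\subset f)(\exists y\in Y_\alpha)\,
f(y)=\kappa\}.
\]
If $\kappa\in A(f)$, then $f^{-1}(\kappa)$ is saturated of color
$\kappa$. Indeed, for $\alpha\subset f$, every $y\in Y_\alpha$
satisfies $y\geq|\alpha|$ and $c(x,y)=f(x)$ for all $x<|\alpha|$.

We define closed classes $C_1\supseteq\dots\supseteq C_r$. Let $C_1$
consist of those $f$ with $Y_\alpha\neq\emptyset$ for all
$\alpha\subset f$. Given $C_j$, and $S\subseteq r$ of size $j$, let
\[
F(\alpha,S)=\{f\in C_j:\alpha\subset f\text{ and }
f(Y_\alpha)\subseteq S\}.
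\]
Call $\alpha$ \emph{$j$-good} if $F(\alpha,S)\neq\emptyset$ for some
$S$ of size $j$. For $j<r$, let $C_{j+1}$ consist of the members of
$C_j$ with no $j$-good initial segment.

\begin{lemma}\label{classes}
Let $1\leq j\leq r$ and $|S|=j$.
\begin{enumerate}
\item $C_j$ and $F(\alpha,S)$ are uniformly $\Pi^0_1(c^{(j)})$ classes.
\item If $f\in C_j$, then $|A(f)|\geq j$.
\item If $f\in C_j$, then $A(f)=S$ if and only if $f\in F(\alpha,S)$
for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction, since $c'$ decides whether $Y_\alpha$
is empty and $c^{(j+1)}$ decides whether a $\Pi^0_1(c^{(j)})$ subclass
of $r^\N$ is empty.

The sets $Y_\alpha$ decrease as $\alpha$ grows. Hence
$f(Y_\alpha)\subseteq A(f)$ for all long enough $\alpha\subset f$. This
gives (2) for $j=1$ and the forward direction of (3). If
$f\in C_{j+1}$, that direction excludes $|A(f)|=j$, so (2) follows by
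induction. Finally, if $f\in F(\alpha,S)$ then $A(f)\subseteq S$, and
equality holds by (2).
\end{proof}

\begin{lemma}\label{cover}
Every set which is PA over $c^{(r)}$ computes finitely many saturated
sets whose union is cofinite.
\end{lemma}

\begin{proof}
Every $f\in r^\N$ has an initial segment $\alpha$ such that either
$Y_\alpha=\emptyset$ or $\alpha$ is $j$-good for some $j\leq r$. For
$f\notin C_r$ this holds by definition, and if $f\in C_r$ then the
empty string is $r$-good. By compactness, finitely many such strings
cover $r^\N$. So there are finitely many good strings $\alpha$ for
which the union of the $Y_\alpha$ is cofinite. For each of them choose
$S$ with $F(\alpha,S)\ne\emptyset$, and compute some
$f\in F(\alpha,S)$ from the oracle. The sets $f^{-1}(\kappa)$ for
$\kappa\in S$ cover $Y_\alpha$, and they are saturated by
Lemma~\ref{classes}(3).
\end{proof}

Lemmas~\ref{embed} and~\ref{cover} prove Theorem~\ref{GD} and the first
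half of Theorem~\ref{PA}.

\section{Decompositions which compute every hyperarithmetic
set}\label{hyp}

\begin{theorem}\label{hard}
There is a computable $c:[\N]^3\to2$ and there are infinitely many $x$
such that every increasing path containing $x$ computes every
hyperarithmetic set.
\end{theorem}

A decomposition has to cover one of these $x$, so this gives the second
assertion of Theorem~\ref{main}.

The vertices to be colored will be finite guesses at a transfinite
jump hierarchy. We will arrange that any increasing path which starts
at a correct guess consists of correct guesses. This is a form of the
method of iterated true stages of Marcone and Montalb\'an \cite{MM} and
Montalb\'an \cite{Montalban}. We give a self-contained version which
applies to an arbitrary linear order and needs no special treatment of
limit levels. All the lemmas of this section are proved in $\ACA$.

\subsection{Stages}

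Fix a set $Z$ and a linear order $L$ on a subset of $\N$, with least
element $0$. We write $\infty$ for a new point above all of $L$. For
$\beta\in L\setminus\{0\}$ and $e\in\N$, the number
$i=2\langle\beta,e\rangle+1$ has \emph{level} $\lev(i)=\beta$. All other
numbers, in particular the even ones, have level $0$. Levels are always
compared in $L$. Put
\[
W(i,s)=\{j<s:\lev(j)<\lev(i)\}.
\]
For $i=2\langle\beta,e\rangle+1$ of nonzero level and
$\tau:W(i,s)\to\N$, let $R(i,s,\tau)$ say that $\Phi_e(e)$ halts within
$s$ steps, with use below $s$, on the oracle
$Z\oplus\{j:\tau(j)>0\}$. If $\lev(i)=0$, then $R(i,s,\tau)$ is false.

\begin{definition}
A partial function $g$ from $\N$ to $\N$ is \emph{coherent} if, for
each $i\in\dom g$, the value $g(i)$ is the least $s\geq1$ such that
\[
W(i,s)\subseteq\dom g\quad\text{and}\quad
R(i,s,g\restriction W(i,s)),
\]
and is $0$ if there is no such $s$. For an initial segment $I$ of $L$,
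a \emph{hierarchy on $I$} is a coherent function with domain
$\{i:\lev(i)\in I\}$.
\end{definition}

When $I$ is $\{\gamma:\gamma<\beta\}$ or $\{\gamma:\gamma\leq\beta\}$,
we say \emph{below $\beta$} or \emph{through $\beta$} in place of ``on
$I$''. A hierarchy $h$ is an iteration of the Turing jump along
$I\setminus\{0\}$, with halting times recorded:
\[
\{e:h(2\langle\beta,e\rangle+1)>0\}
=\bigl(Z\oplus\{j:\lev(j)<\beta,\ h(j)>0\}\bigr)'.
\]
A hierarchy below $\beta$ extends to one through $\beta$. If $I$ is
well ordered, there is at most one hierarchy on $I$, since two of them
cannot have a least level of disagreement.

\begin{remark}\label{positive}
Suppose that $g$ and $g'$ are coherent, that $i$ is in both domains,
and that $g(i)=s>0$. If $g'$ extends $g\restriction W(i,s)$, then
$g'(i)=s$.
\end{remark}

Each finite set $D$ is the domain of exactly one coherent function
$\sigma_D$, defined by recursion on the levels occurring in $D$. It is
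computable from $Z\oplus L$ uniformly in $D$, because for $\lev(i)>0$
the condition $W(i,s)\subseteq D$ forces $s\leq\max D+2$.

\begin{definition}
A nonempty finite set $D$ is a \emph{stage} if every $j\in D$ with
$[0,j]\not\subseteq D$ belongs to $W(i,\sigma_D(i))$ for some $i\in D$.
\end{definition}

Every interval $[0,m]$ is a stage. Order the stages by
$\sum_{j\in D}2^j$, so that $D<E$ exactly when the largest member of
$D\triangle E$ is in $E$. This identifies the stages with $\N$,
computably in $Z\oplus L$.

For stages $D<E$, let $\ell(D,E)$ be the least level of an $i\in D$
such that $i\notin E$ or $\sigma_E(i)\neq\sigma_D(i)$. If there is no
such $i$, let $\ell(D,E)=\infty$. Given a hierarchy $h$ on $I$, call
$D$ \emph{true on $I$} if $\sigma_D(i)=h(i)$ for every $i\in D$ whose
level is in $I$.

\begin{lemma}\label{down}
If $D$ is a stage, $i\in D$, $j<i$ and $\lev(j)\leq\lev(i)$, then
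$j\in D$.
\end{lemma}

\begin{proof}
Either $[0,i]\subseteq D$, or $i\in W(i',\sigma_D(i'))\subseteq D$ for
some $i'\in D$. In the second case $j\in W(i',\sigma_D(i'))$ too.
\end{proof}

\begin{lemma}\label{exist}
Let $h$ be a hierarchy on a well-ordered initial segment $I$. For every
$m$ there is a stage $D\supseteq[0,m]$ which is true on $I$ and whose
members above $m$ all have level in $I$.
\end{lemma}

\begin{proof}
Let $D$ be the closure of $[0,m]$ under adding $W(i,h(i))$ for each
member $i$ with level in $I$. Each $i$ adds finitely many numbers, all
of lower level, so $D$ is finite by K\"onig's lemma. We check that
$\sigma_D(i)=h(i)$ for $i\in D$ with level in $I$, by induction on the
level. If either value is some $s>0$, then $W(i,s)\subseteq D$, the two
functions agree on $W(i,s)$, and Remark~\ref{positive} applies.
Otherwise both values are $0$. It now follows from the construction
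that $D$ is a stage.
\end{proof}

The next lemma shows that an infinite sequence of stages which agree
with one another must be correct.

\begin{lemma}\label{chain}
Let $I$ be an initial segment of $L$, and let $D_0<D_1<\cdots$ be stages
with $\ell(D_n,D_{n+1})\notin I$ for all $n$. Then the restrictions of
the $\sigma_{D_n}$ to the levels in $I$ form an increasing chain, and
their union is a hierarchy on $I$.
\end{lemma}

\begin{proof}
They form a chain by the definition of $\ell$. Let $g$ be the union.

Suppose that some $j$ with level in $I$ belongs to no $D_n$. Choose
$n<n'$ such that $D=D_n$ and $E=D_{n'}$ have the same members below $j$.
By Lemma~\ref{down}, each member of $D$ above $j$ has level below
$\lev(j)$, and so belongs to $E$. Thus $D\subsetneq E$. Choose
$j'\in E\setminus D$ of greatest level. Then $j'>j$, so
$j'\in W(i,s)$ for some $i\in E$, where $s=\sigma_E(i)$. Since $j<s$ and
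$j\notin E\supseteq W(i,s)$, we have $\lev(i)\leq\lev(j)$, and so
$\lev(i)\in I$. Since $\lev(i)>\lev(j')$, we have $i\in D$. Hence
$\sigma_D(i)=s$, and $j'\in W(i,s)\subseteq D$, a contradiction.

So $g$ has the required domain. If $g(i)=s>0$, then $s$ is the least
positive number with $R(i,s,g\restriction W(i,s))$, by the coherence of
any $\sigma_{D_n}$ defined at $i$. If $R(i,s,g\restriction W(i,s))$
holds for some $s\geq1$, choose $D_n\supseteq W(i,s)\cup\{i\}$. Then
$g(i)=\sigma_{D_n}(i)>0$. Thus $g$ is coherent.
\end{proof}

We also need to know that a later stage can contradict a correct one
only by making a mistake at a lower level.

\begin{lemma}\label{sound}
Let $h$ be a hierarchy through $\beta$, and let $D<E$ be stages. If $D$
is true through $\beta$ and $E$ is true below $\beta$, then
$\ell(D,E)>\beta$.
\end{lemma}

\begin{proof}
By Remark~\ref{positive}, each positive value of $\sigma_E$ at a level
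$\leq\beta$ agrees with $h$.

Suppose that $i\in D\setminus E$ has level at most $\beta$. Since
$D<E$, there is a $j\in E\setminus D$ with $j>i$. Choose one of
greatest level. As $i\notin E$, we have $j\in W(i',s)$ for some
$i'\in E$, where $s=\sigma_E(i')$. Since $i<s$ and $i\notin W(i',s)$,
we get $\lev(i')\leq\lev(i)\leq\beta$. Moreover $i'\in D$. This follows
from Lemma~\ref{down} if $i'<i$, and from the choice of $j$ if $i'>i$.
Therefore $\sigma_D(i')=h(i')=s$, and $j\in W(i',s)\subseteq D$, a
contradiction.

So every $i\in D$ of level at most $\beta$ is in $E$. If $h(i)=0$, then
$\sigma_E(i)=0$ by the first sentence of the proof. If $h(i)=s>0$, then
$W(i,s)$ is contained in $D$, hence in $E$, and $\sigma_E(i)=s$ by
Remark~\ref{positive}. In both cases $\sigma_E(i)=\sigma_D(i)$.
\end{proof}

\subsection{The coloring}

As in the Erd\H{o}s--Hajnal stepping-up construction, we compare
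consecutive levels of disagreement. For stages $D<E<F$, let
\[
c_{L,Z}(D,E,F)=
\begin{cases}
\text{BLUE}&\text{if }\ell(D,E)\leq\ell(E,F),\\
\text{RED}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{key}
Let $I$ be a well-ordered initial segment of $L$ which carries a
hierarchy. Let $D_0<D_1<\cdots$ be an increasing path for $c_{L,Z}$. If
$D_0$ is true on $I$, then $\ell(D_n,D_{n+1})\notin I$ for all $n$.
\end{lemma}

\begin{proof}
If the path is RED, the values $\ell(D_n,D_{n+1})$ strictly decrease, so
none of them is in $I$. If it is BLUE, the least of them is
$\beta=\ell(D_0,D_1)$. Suppose that $\beta\in I$. By Lemma~\ref{chain}
and the uniqueness of the hierarchy below $\beta$, the stage $D_1$ is
true below $\beta$. Lemma~\ref{sound} then gives
$\ell(D_0,D_1)>\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Harrison \cite{Harrison}, there is a computable linear order $L$ with
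an initial segment $I$ of order type $\omega_1^{CK}$. Let $Z=\emptyset$,
so that $c_{L,Z}$ is computable, and let $h$ be the hierarchy on $I$. By
Lemma~\ref{exist}, infinitely many stages are true on $I$. Given an
increasing path containing one of them, consider its tail from that
stage. By Lemmas~\ref{key} and~\ref{chain}, for any $i$ with level in
$I$ we can find $h(i)$ by searching the tail for a stage $D$ containing
$i$ and computing $\sigma_D(i)$. So the path computes the hierarchy
through $\beta$ for each $\beta\in I$. Every hyperarithmetic set is
computable from one of these hierarchies.
\end{proof}

\section{Colorings of pairs}\label{sec:pairs}

\subsection{The upper bound}

Homogeneous decompositions may have infinitely many parts, and this
lets us improve on the oracle in Lemma~\ref{cover}.

\begin{theorem}\label{upper}
For $r\geq2$, every $c:[\N]^2\to r$ has a homogeneous decomposition
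computable from $c^{(r)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{disjoint}, it suffices to compute from $c^{(r)}$,
uniformly for almost every $x$, a saturated set containing $x$. We use
the notation of Section~\ref{compact}. Recall that $c^{(r)}$ decides
whether a $\Pi^0_1(c^{(r-1)})$ subclass of $r^\N$ is empty, and computes
its leftmost member if it is not.

Say that $x$ is \emph{served} if there are $\alpha$, $S$ and
$f\in F(\alpha,S)$ with $1\leq|S|<r$ and $f(x)\in S$. The oracle
$c^{(r)}$ enumerates the served numbers, and for each of them it
computes such an $f$. By Lemma~\ref{classes}(3), $f^{-1}(f(x))$ is a
saturated set containing $x$. So we may assume that the set $U$ of
unserved numbers is infinite.

\medskip\noindent
\textbf{Case 1:} Some $f\in C_{r-1}$ has $f(x)\neq f(x')$ for some
$x,x'\in U$.

Fix $x$ and $x'$, and choose such an $f$ computable from $c^{(r)}$. If
$|A(f)|=r-1$, then $A(f)$ contains $f(x)$ or $f(x')$, and
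Lemma~\ref{classes}(3) shows that $x$ or $x'$ is served. So $|A(f)|=r$.
The sets $f^{-1}(\kappa)$ are then all saturated, and they cover $\N$.

\medskip\noindent
\textbf{Case 2:} Every member of $C_{r-1}$ is constant on $U$.

By K\"onig's lemma there is a $g\in r^\N$ such that $Y_\alpha\cap U$ is
infinite for every $\alpha\subset g$. If $\alpha$ is $j$-good for some
$j<r$, then all members of $Y_\alpha$ are served. Hence
$g\in C_{r-1}$. Fix $u\in U$, let $\kappa=g(u)$, and put
\[
X=\{x:f(x)=\kappa\text{ for all }f\in C_{r-1}\text{ with }
f(u)=\kappa\}.
\]
Then $X\leq_Tc^{(r)}$ and $U\subseteq X\subseteq g^{-1}(\kappa)$. For a
finite $F\subseteq X$, take $\alpha\subset g$ defined on all of $F$.
Each of the infinitely many $y\in Y_\alpha\cap U$ is joined to all of
$F$ in color $\kappa$. So $X$ is saturated. Given $x$, we use $X$ if
$x\in X$, and otherwise wait until $x$ is found to be served.
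\end{proof}

\subsection{One jump for each additional color}

A \emph{path system} for a coloring is a sequence
$\langle P_x\rangle_{x\geq N}$ in which $P_x$ is an increasing path with
least element $x$. Every increasing path decomposition computes a path
system. For a computable coloring, so does any finite family of
saturated sets with cofinite union. We call such a family a
\emph{saturated cover}.

\begin{lemma}\label{lift}
Let $n\geq0$, and let $d$ be a RED--BLUE coloring of pairs computable
from $\emptyset^{(n)}$. There is a computable $(n+2)$-coloring $c$ of
pairs such that
\begin{enumerate}
\item every path system for $c$ computes $\emptyset^{(n)}$ and a path
system for $d$, and
\item every saturated cover for $c$ computes a saturated cover for $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the stages for $L=\{0<1<\dots<n\}$ and $Z=\emptyset$. The hierarchy
$h$ on $L$ is Turing equivalent to $\emptyset^{(n)}$, so $d=\Phi^h$ for
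some functional $\Phi$. Let $T_0<T_1<\cdots$ be the stages which are
true on $L$. By Lemmas~\ref{exist} and~\ref{sound}, the functions
$\sigma_{T_a}$ form an increasing chain with union $h$. Thus a stage
$D<T_a$ is true if and only if $\ell(D,T_a)=\infty$.

For a stage $E$, let $u(E)$ be the largest $u\leq|E|$ such that
$\Phi^{\sigma_E}$ returns RED or BLUE on each pair from $[0,u]$ within
$|E|$ steps, querying only members of $E$. Define recursively
\[
v(E)=\min\{u(E),\,v(D)+1\},
\]
where $D$ is the last stage before $E$ with $\ell(D,E)=\infty$. If there
is no such $D$, let $v(E)=0$. The sequence $u(T_a)$ is nondecreasing and
unbounded. It follows that $a\mapsto v(T_a)$ is nondecreasing and onto
$\N$.

For $D<E$ define
\[
c(D,E)=
\begin{cases}
\ell(D,E)&\text{if }\ell(D,E)\neq\infty,\\
\Phi^{\sigma_E}(v(D),v(E))&\text{if }\ell(D,E)=\infty
 \text{ and }v(D)<v(E),\\
\text{RED}&\text{otherwise.}
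\end{cases}
\]
This is total and computable, as $v(E)\leq u(E)$. Every stage is true
through level $0$, so $\ell(D,E)>0$ by Lemma~\ref{sound}. The colors
used are therefore among $1,\dots,n$, RED and BLUE.

Consider an increasing path $D_0<D_1<\cdots$ for $c$. If it is RED or
BLUE, then by Lemma~\ref{chain} all its members are true and it computes
$h$. If its color is $\beta\in\{1,\dots,n\}$, then $D_1$ is true below
$\beta$ by Lemma~\ref{chain}, so $D_0$ is not true by
Lemma~\ref{sound}. Hence a path is RED or BLUE exactly when its first
member is true.

A path system for $c$ therefore computes $h$, and with it the sequence
$\langle T_a\rangle$. Given a large $x$, find $a$ with $v(T_a)=x$. Apply
$v$ to the path starting at $T_a$ and delete repetitions. The result is
an increasing path for $d$ starting at $x$. This proves (1).

For (2), note that a saturated cover for $c$ computes $h$, by (1). Let
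$X$ be one of its sets which contains a true stage. Every member of $X$
starts an increasing path in the color of $X$. So this color is RED or
BLUE, and all members of $X$ are true. As $v$ is nondecreasing and
unbounded on the true stages, $v(X)$ is computable from $X\oplus h$ and
is saturated for $d$. These sets $v(X)$ have cofinite union.
\end{proof}

\subsection{Two colors and the double jump}

\begin{lemma}\label{double}
For every set $B$ there is a $2$-coloring $d\leq_TB$ of pairs such that
$B''\leq_TB\oplus\mathcal P$ for every path system $\mathcal P$ for $d$.
\end{lemma}

\begin{proof}
We use the approximation to the true path familiar from
$\emptyset''$-priority arguments. Order the outcomes from left to right
as
\[
\infty\prec\cdots\prec2\prec1\prec0.
\]
There is no infinite $\prec$-increasing sequence. One string
\emph{branches left} of another if its entry is $\prec$-smaller at the
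first position where both are defined and differ.

Define strings $\delta_s$ of length $s$ by recursion. For $e<s$, we say
that $\delta_s\restriction e$ is \emph{visited} at step $s$. If this is
its first visit, let $\delta_s(e)=\infty$. If it is its second, let
$\delta_s(e)=0$. At a later visit, let $\delta_s(e)=\infty$ if $W^B_e$
has gained an element since the previous visit, and let
$\delta_s(e)=|W^B_{e,s}|+1$ otherwise. Let $f(e)=\infty$ if $W^B_e$ is
infinite, and $f(e)=|W^B_e|+1$ otherwise. Then $f$ computes $B''$.

If a string of length $e$ is visited infinitely often, then $f(e)$ is
the unique outcome it receives infinitely often, and only finitely many
of its visits have an outcome left of $f(e)$. By induction:
\begin{enumerate}
\item the strings visited infinitely often are exactly the initial
segments of $f$;
\item for each $n$, only finitely many $\delta_s$ branch left of
$f\restriction n$.
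\end{enumerate}

For $s<t$, let $d(s,t)$ be RED if $\delta_s$ branches left of
$\delta_t$, and BLUE otherwise. We claim that an increasing path
$s_0<s_1<\cdots$ is RED if and only if $\delta_{s_0}$ branches left of
$f$.

Along a RED path the strings move to the right. By induction on $e$,
$\delta_{s_i}\restriction e$ is eventually constant, and by (1) its
limit is $f\restriction e$. Since $\delta_{s_0}$ branches left of every
later $\delta_{s_i}$, it branches left of $f$. Along a BLUE path each
string extends the previous one or branches left of it. If
$\delta_{s_0}$ branched left of $f$, every $\delta_{s_i}$ would branch
left of $f\restriction s_0$, contrary to (2). This proves the claim.

Now let $\mathcal P=\langle P_s\rangle_{s\geq N}$, and suppose that we
know $f\restriction e$. Search for an $s\geq N$ at which
$f\restriction e$ is visited and one of the following holds:
\begin{itemize}
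\item $P_s$ is BLUE and $\delta_s(e)=\infty$;
\item $P_s$ is RED and $\delta_s(e)\neq\infty$.
\end{itemize}
In the first case $f(e)=\infty$ by the claim. In the second the claim
gives $\delta_s(e)\preceq f(e)$. A finite outcome is never left of
$f(e)$, so again $f(e)=\delta_s(e)$.

To see that the search ends, take $e'>e,N$ with $W^B_{e'}$ finite. The
first visit to $f\restriction e'$ branches left of $f$, and the second
does not. Both visits have $\delta_s(e)=f(e)$, so one of them is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
The upper bound is Theorem~\ref{upper}. For the lower bound, apply
Lemma~\ref{double} with $B=\emptyset^{(r-2)}$, and then
Lemma~\ref{lift}(1) with $n=r-2$.
\end{proof}

\subsection{Two colors and PA degrees}

\begin{lemma}\label{PAbase}
For every set $B$ there is a $2$-coloring $d\leq_TB$ of pairs such that
every saturated cover for $d$ is PA over $B''$.
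\end{lemma}

\begin{proof}
Fix a nonempty $\Pi^0_1(B'')$ class $Q\subseteq2^\N$ all of whose
members are PA over $B''$. It has no $B''$-computable member, so it is
infinite. Its complement is generated by a set of strings
$\{\rho:\exists u\,\pi(\rho,u)\}$, where $\pi$ is $\Pi^0_2(B)$. The same
open set is generated by the $\Pi^0_2(B)$ set
\[
\{\rho:(\exists\rho'\subseteq\rho)(\exists u\leq|\rho|)\,\pi(\rho',u)\}.
\]
So there is a $B$-computable relation ``$\rho$ \emph{fires} at time
$t$'' such that $\xi\in Q$ if and only if each initial segment of $\xi$
fires only finitely often.

The vertices are the pairs $x=(\eta_x,K_x)$, where for some $n$ we have
$\eta_x\in2^n$ and $K_x:2^n\to\{\text{RED},\text{BLUE}\}$. Write
$|x|=n$, and list the vertices computably in order of length. Pairs of
vertices of equal length are RED. For $|x|<|y|$, let $d(x,y)$ be RED if
some common initial segment of $\eta_x$ and $\eta_y$ fires at a time in
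$(|x|,|y|]$. Otherwise let $d(x,y)=K_x(\eta_y\restriction|x|)$.

Let $X_1,\dots,X_m$ be a saturated cover, with colors
$\kappa_1,\dots,\kappa_m$. For each $i$ choose distinct vertices
$y_{i,0},y_{i,1},\dots$ of $X_i$ such that every $x\in X_i$ has
$d(x,y_{i,t})=\kappa_i$ for almost all $t$. Passing to a subsequence, we
may assume that the strings $\eta_{y_{i,t}}$ converge to some
$\xi_i\in2^\N$. These choices need not be effective.

If an initial segment of $\xi_i$ fires infinitely often, then
$d(y_{i,t},y_{i,t'})$ is RED when $t$ is large and $t'$ is much larger.
Therefore
\begin{equation}\label{blue}
\kappa_i=\text{BLUE}\quad\Longrightarrow\quad\xi_i\in Q.
\end{equation}
As $Q$ is infinite, some member of $Q$ has an initial segment $\nu$
which is an initial segment of no $\xi_i$. Choose $n_0>|\nu|$ so large
that no initial segment of $\nu$ fires after time $n_0$, every vertex of
length at least $n_0$ is covered, and distinct $\xi_i$ differ below
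$n_0$. If $\eta_x\supseteq\nu$, then for large $t$ the common initial
segments of $\eta_x$ and $\eta_{y_{i,t}}$ are initial segments of $\nu$.
Hence
\begin{equation}\label{read}
x\in X_i,\ \ \eta_x\supseteq\nu,\ \ |x|\geq n_0
\quad\Longrightarrow\quad K_x(\xi_i\restriction|x|)=\kappa_i.
\end{equation}

Let $\zeta_1,\dots,\zeta_q$ list the distinct points which occur as
$\xi_i$ both for a RED $X_i$ and for a BLUE $X_i$. They belong to $Q$ by
\eqref{blue}. Given a tuple $(e_1,\dots,e_q)$, take $n$ greater than
$n_0$ and all the $e_j$, and let $\eta$ be $\nu$ padded with zeros to
length $n$. Define $K(\rho)$ for $\rho\in2^n$ as follows.
\begin{itemize}
\item If $\rho$ extends $\zeta_j\restriction n_0$, then $K(\rho)$ is BLUE
exactly when $\rho(e_j)=1$.
\item If $\rho$ extends $\xi_i\restriction n_0$, where $\xi_i$ is not one
of the $\zeta_j$, then $K(\rho)$ is the color opposite to $\kappa_i$.
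\item Otherwise $K(\rho)$ is RED.
\end{itemize}
Use the cover to find the least $i$ with $(\eta,K)\in X_i$. By
\eqref{read}, $\xi_i=\zeta_j$ for some $j$, so in particular $q\geq1$,
and $\kappa_i$ tells us the value $\zeta_j(e_j)$. Say that the tuple
\emph{reveals} $(j,e_j)$. This procedure is computable from the cover,
given finitely many parameters.

Suppose that for each $j$ there were an $e_j$ such that no tuple reveals
$(j,e_j)$. Then $(e_1,\dots,e_q)$ would reveal nothing, which is
impossible. So for some $j$ every pair $(j,e)$ is revealed by some
tuple. Searching through the tuples computes $\zeta_j\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PA}]
The upper bound was proved in Section~\ref{compact}. A solution for the
random graph is a saturated cover. So the lower bound follows from
Lemma~\ref{PAbase} with $B=\emptyset^{(r-2)}$ and Lemma~\ref{lift}(2).
\end{proof}

\section{$\HD$ compared to Ramsey's theorem}\label{compare}

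Jockusch \cite{Jockusch} showed that every computable coloring of
$k$-tuples has a $\Pi^0_k$ homogeneous set. For pairs, Cholak, Jockusch
and Slaman \cite{CJS} found one that is low$_2$. Neither bound depends
on the number of colors. A single homogeneous set is free to omit all
of the true stages, while a decomposition can omit only finitely many.
Our lower bounds exploit this difference.

The arithmetic bound for $\RPD$ in \cite{CIPST} can be read off from an
ultrafilter proof, by conservation theorems for the existence of a
non-principal ultrafilter. There is also an ultrafilter proof of
Theorem~\ref{HD}. The usual argument for Ramsey's theorem shows that
the set of numbers which are not bad belongs to \emph{every}
non-principal ultrafilter, and so is cofinite. Theorem~\ref{hard} shows
that this use of ultrafilters yields not even a hyperarithmetic bound.

\section{Corollaries in mathematical logic}\label{logic}

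We use three standard facts from \cite[\S\S V.8, VIII.3,
VIII.4]{Simpson}. First, $\ATR$ proves the $\Sigma^1_1$ axiom of choice.
Second, it proves
\[
\forall n\,\exists x\,\psi(n,x)\ \to\ \exists f\,\forall n\,\psi(n,f(n))
\]
for $\Pi^1_1$ formulas $\psi$, where $n$ and $x$ are number variables.
Third, over $\ACA$ it is equivalent to the statement that the Turing
jump can be iterated along any well order, starting from any set.

\begin{proof}[Proof of Theorem~\ref{main}]
Only the equivalence remains. Work first in $\ATR$. Being bad, in the
sense of Section~\ref{fromRT}, is $\Pi^1_1$. If the bad numbers were
unbounded, the second fact would provide an infinite set of bad
numbers. This contradicts Ramsey's theorem, which is provable in
$\ATR$. So there is an $N$ such that every $x\geq N$ is the least
element of a homogeneous set. Now $\Sigma^1_1$ choice and
Lemma~\ref{disjoint} give $\HD^k_r$, and hence $\IPD^k_r$.

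Conversely, assume $\RCA+\IPD^k_r$. By using colorings which ignore
their last arguments, we have $\IPD^3_2$ and $\IPD^2_2$.

We first derive $\ACA$ from $\IPD^2_2$. Let $f$ be an injection. Color
$x<y$ BLUE if $f(t)>f(x)$ for all $t\in(x,y]$, and RED otherwise. Take a
decomposition which covers $[N,\infty)$. By $\Sigma^0_1$ induction there
is an $x_0\geq N$ with $f(x_0)$ least. The path $x_0<x_1<\cdots$ starting
at $x_0$ must be BLUE. It follows that $f(t)>f(x_i)\geq i$ for all
$t>x_i$. So $i$ is in the range of $f$ if and only if $f(t)=i$ for some
$t\leq x_i$, and the range exists.

Now work in $\ACA$. Let $L$ be a well order and $Z$ a set. Take an
increasing path decomposition for $c_{L,Z}$. Say that a stage $D$
\emph{certifies} $\beta\in L$ if $D$ is covered and the tail
$D=D_0<D_1<\cdots$ of its path has $\ell(D_n,D_{n+1})>\beta$ for all
$n$. This relation is arithmetic in the decomposition.

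Suppose that every member of an initial segment $I$ is certified. For
$i$ with level in $I$, put $h(i)=\sigma_D(i)$, where $D$ is any stage
which contains $i$ and certifies $\lev(i)$. By Lemma~\ref{chain} and the
uniqueness of hierarchies, $h$ is well defined and is a hierarchy on
$I$. It exists by arithmetic comprehension.

If some member of $L$ is not certified, let $\beta$ be the least one.
There is then a hierarchy below $\beta$, and one more jump gives a
hierarchy through $\beta$. By Lemma~\ref{exist}, infinitely many stages
are true through $\beta$. One of them is covered, and it certifies
$\beta$ by Lemma~\ref{key}, a contradiction. So every member of $L$ is
certified, and there is a hierarchy on $L$. This proves $\ATR$.
\end{proof}

The strength comes from the individual homogeneous sets, and not just
from collecting them into one object.

\begin{theorem}\label{pointwise}
Over $\RCA$ with $\Sigma^1_1$ induction, $\ATR$ is equivalent to the
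following statement: for every $2$-coloring of triples, all but finitely
many integers belong to some homogeneous set.
\end{theorem}

\begin{proof}
The statement follows from $\HD^3_2$. It implies $\ACA$ by the argument
above, which used only one path. Given a well order $L$ and a set $Z$,
choose $m$ so large that every stage containing $[0,m]$ belongs to a
homogeneous set for $c_{L,Z}$.

Call a level \emph{attained} if there is a hierarchy through it. Level
$0$ is attained. By $\Sigma^1_1$ induction, there is a greatest attained
level $\gamma$ among the levels of $0,\dots,m$. Apply Lemma~\ref{exist}
to obtain a stage $D_0\supseteq[0,m]$ which is true through $\gamma$ and
whose members above $m$ have level at most $\gamma$. Every attained
level occurring in $D_0$ is at most $\gamma$, so $D_0$ is true through
every attained level.

Take a homogeneous set $D_0<D_1<\cdots$. It is BLUE because $L$ is well
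ordered. Let $\beta=\ell(D_0,D_1)$. By Lemma~\ref{chain}, there is a
hierarchy below $\beta$, and $D_1$ is true below $\beta$. If
$\beta\neq\infty$, then $\beta$ is attained, and Lemma~\ref{sound} gives
a contradiction. So $\beta=\infty$, and there is a hierarchy on $L$.
\end{proof}

Recall that $\ACA'$ is $\ACA$ together with the assertion that $Z^{(n)}$
exists for all $Z$ and $n$.

\begin{theorem}
Over $\RCA$, each of $\IPD^2_r$, $\HD^2_r$ and $\GD_r$ is equivalent to
$\ACA$ for fixed $r\geq2$. Each of $\forall r\,\IPD^2_r$,
$\forall r\,\HD^2_r$ and $\forall r\,\GD_r$ is equivalent to $\ACA'$.
\end{theorem}

\begin{proof}
Once $c^{(r)}$ exists, it computes trees for $C_1,\dots,C_r$. The
arguments of Section~\ref{compact} then use only arithmetic
comprehension and induction. This gives the upper bounds for $\GD_r$.
Over $\RCA$, applying $\GD_r$ to the random graph gives a saturated
cover. By Lemma~\ref{disjoint} we get $\HD^2_r$, and hence $\IPD^2_r$.
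We have already seen that $\IPD^2_2$ implies $\ACA$.

Finally, assume $\forall r\,\IPD^2_r$, and fix $Z$ and $n$. For
$L=\{0<1<\dots<n\}$, the function $\ell$ is itself a finite coloring of
pairs of stages. Every increasing path for $\ell$ is a BLUE increasing
path for $c_{L,Z}$. So $c_{L,Z}$ has an increasing path decomposition.
The proof of Theorem~\ref{main} now gives the hierarchy on $L$, and
hence $Z^{(n)}$.
\end{proof}

\begin{question}
Can $\Sigma^1_1$ induction be dropped from Theorem~\ref{pointwise}?
\end{question}

If every vertex of $G$ has infinite degree, then a decomposition into
finitely many copies of $G$ computes a path system, and so can be made
to compute $\emptyset^{(r)}$. This argument does not apply to locally
finite graphs.

\begin{question}
Is there a computable locally finite graph $G$ such that, for every $n$,
some computable finite coloring of pairs has no
$\emptyset^{(n)}$-computable decomposition into finitely many
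monochromatic copies of $G$?
\end{question}

\end{document}
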